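# Sharp threshold and convergence to the ground state for a quasilinear parabolic equation with general initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonnegative solutions of $u_t-\Delta u-\kappa u\Delta(u^2)+u=u^p$ on $\mathbb R^N$, for every $N\ge1$, every $\kappa\ge0$, and every $p>1$ for which a ground state exists. The initial datum is only assumed to be bounded, with $\limsup_{|x|\to\infty}u_0<1$. Each solution vanishes, blows up in finite time, or converges exponentially to a single ground state. The last behaviour is a sharp threshold between the other two. No symmetry, compact support or finite energy is required. The main tool is an Aleksandrov reflection principle with an exponentially small error.

## 1. Introduction

We study nonnegative solutions of
$$
u_t-\Delta u-\kappa u\Delta(u^2)+u=u^p\quad\text{in }\mathbb R^N\times(0,T_{\max}),\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R^N),\tag{1.1}
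$$
where $\kappa\ge0$ and $p>1$. Solutions are classical for $t>0$, are bounded on $\mathbb R^N\times(0,T]$ for $T<T_{\max}$, and attain their data in $L^1_{\rm loc}$.

Put $p_\kappa=\infty$ if $N\le2$. For $N\ge3$ put
$$
p_0=\frac{N+2}{N-2},\qquad p_\kappa=\frac{3N+2}{N-2}\quad(\kappa>0).
$$
A positive steady state tending to zero at infinity exists exactly when $p<p_\kappa$, and it is unique up to translation (see §2.3). We denote the radial one by $w_*$ and call it the ground state.

### Previous results

For $\kappa>0$, the best results we know are those of Squassina and Watanabe [SW, Theorems 1.1–1.3]. They assume $3\le p<p_\kappa$ and obtain the following.

1. If $N\ge2$ and $u_0\in C_c^\infty$ is radially nonincreasing, then a global solution is bounded and satisfies
$$\lim_{|x|\to\infty}\sup_{t>0}u(x,t)=0.\tag{1.2}$$
2. A bounded global solution satisfying (1.2) converges to $0$ or to a translate of $w_*$.
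3. If $N\ge2$ and $\varphi\in C_c^\infty$ is radially nonincreasing, then the data $\lambda\varphi$ exhibit a sharp threshold between vanishing and blow-up. For $p=3$ an additional integral condition on $\varphi$ is imposed.

They leave open nonradial data, the range $1<p<3$, and the case $N=1$ of items 1 and 3.

More is known for $\kappa=0$. For compactly supported data or uniformly localized solutions, see [FP, CDE, BJP, FoP, P2]. Bounded solutions with more general data are treated in [MP] for $N=1$ and in [P3] under radial symmetry. Feireisl [F] asked whether a solution with general data can split into several separating bumps. Restrepo [R] recently gave a partial answer. For $N\ge3$, $1<p<N/(N-2)$ and $u_0\in H^1$, he proved exponential convergence to a single ground state of global solutions that do not vanish, and he observed that the threshold result extends. He also treats sums of powers and, conditionally on a bubble decomposition, other nonlinearities, always for $N\ge3$ and $H^1$ data.

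### New results

Let
$$
X=\Big\{u_0\in L^\infty(\mathbb R^N):\ u_0\ge0,\ \lim_{R\to\infty}\|u_0\|_{L^\infty(\{|x|>R\})}<1\Big\},
$$
with the $L^\infty$ topology.

**Theorem 1.** *Let $N\ge1$, $\kappa\ge0$ and $1<p<p_\kappa$.*

**(a)** *$X$ is the disjoint union of three sets $\mathcal V,\mathcal T,\mathcal B$ with the following properties.*

- *If $u_0\in\mathcal V$, then $u$ is global and $\|u(t)\|_{C^2(\mathbb R^N)}\le Ce^{-t}$ for $t\ge1$.*
- *If $u_0\in\mathcal T$, then $u$ is global, and there are $x_*\in\mathbb R^N$ and $C,\nu>0$ with $\|u(t)-w_*(\cdot-x_*)\|_{C^2(\mathbb R^N)}\le Ce^{-\nu t}$ for $t\ge1$.*
- *If $u_0\in\mathcal B$, then $T_{\max}<\infty$ and $\|u(t)\|_\infty\to\infty$ as $t\to T_{\max}$.*

**(b)** *$\mathcal V$ and $\mathcal B$ are open in $X$. Let $u_0\in\mathcal T$ and $\tilde u_0\in X\setminus\{u_0\}$. If $\tilde u_0\le u_0$, then $\tilde u_0\in\mathcal V$. If $\tilde u_0\ge u_0$, then $\tilde u_0\in\mathcal B$.*

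**(c)** *Let $0\le\varphi\in L^\infty\setminus\{0\}$ tend to zero at infinity. Then there is $\lambda_0\in(0,\infty)$ such that $\lambda\varphi\in\mathcal V$ for $0\le\lambda<\lambda_0$, $\lambda_0\varphi\in\mathcal T$, and $\lambda\varphi\in\mathcal B$ for $\lambda>\lambda_0$.*

The hypothesis (1.2) of [SW] is replaced by an estimate that holds automatically, for every $p>1$.

**Theorem 2.** *Let $N\ge1$, $\kappa\ge0$ and $p>1$. Every bounded global solution with $u_0\in X$ satisfies $u(x,t)\le C(e^{-\nu t}+e^{-\nu|x|})$ for some $C,\nu>0$.*

Theorem 1 settles the three cases left open in [SW]. It also removes compact support and the extra condition at $p=3$, and it gives a rate. For $\kappa=0$ it goes beyond [R] in two ways: it covers all dimensions and the whole subcritical range, and it allows data of infinite energy that need not even decay. Part (a) applies to $H^1$ data as well when $\kappa=0$, since such solutions belong to $C_0(\mathbb R^N)$ for $t>0$ [QS]. Thus splitting into several bumps never occurs for these solutions of (1.1).

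The range of $p$ in Theorem 1 is optimal, since (c) fails when there is no ground state. The solution $u\equiv1$ shows that the strict inequality in the definition of $X$ cannot be relaxed.

### Method

For compactly supported data, Aleksandrov reflection gives approximate radial monotonicity, as in [AC]. For data in $X$ the reflection inequality can fail initially for every hyperplane. We show in §3 that it nevertheless holds up to an error $O(e^{-t/2})$. As in Poláčik's work on asymptotic symmetry [P1], the region where $u$ is small is treated separately. The new step compares two exponential rates by a Liouville argument for the linearized equation. Convergence then follows by a Łojasiewicz–Simon argument [S] in §4.

In §5 we prove that global solutions are bounded. For $\kappa>0$ and $p>3$ we adapt Levine's concavity method [Le] to a relative energy, and then use Giga's rescaling method [G]. The rescaled equation is degenerate and has nontrivial compactly supported steady states, so the usual limit argument is not sufficient. We overcome this by averaging over long time intervals. For $p\le3$ we use a local mass bound instead.

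No result of [SW] or [R] is used.

## 2. Preliminaries

### 2.1. Change of variables

Following [LWW, CJ], set
$$
v=G(u),\qquad G(u)=\int_0^u\sqrt{1+2\kappa s^2}\,ds,\qquad\theta=G(1).
$$
Define
$$
a(v)=1+2\kappa u^2,\quad g(v)=\frac{u^p-u}{G'(u)},\quad h=ag,\quad b=\frac1a,\quad\beta(v)=\int_0^vb,\quad\mathcal G(v)=\int_0^vg=\frac{u^{p+1}}{p+1}-\frac{u^2}2 .
$$
Since $\Delta u+\kappa u\Delta(u^2)=G'(u)\Delta v$, equation (1.1) is equivalent to either of
$$
v_t=a(v)\Delta v+h(v),\qquad\partial_t\beta(v)=\Delta v+g(v).\tag{2.1}
$$
The function $a$ is smooth and nondecreasing, $h\in C^{1,\alpha}_{\rm loc}[0,\infty)$ for some $\alpha>0$, and
$$
a\ge1,\quad a'(0)=0,\quad h(0)=0,\quad h'(0)=-1,\quad h<0\text{ on }(0,\theta),\quad h>0\text{ on }(\theta,\infty),\quad h'(\theta)>0.\tag{2.2}
$$
From now on, "solution" means a nonnegative solution of (2.1).

### 2.2. Standard parabolic facts

We use the standard existence and regularity theory [LSU, Li]. If $v\le M$ on $\mathbb R^N\times(0,T]$, then Hölder and Schauder estimates bound $v$ and $\nabla v$ in $C^{2+\alpha,1+\alpha/2}(\mathbb R^N\times[\tau,T])$ in terms of $M$ and $\tau>0$. Regarding (2.1) as a linear equation, they also bound $|v_t|+|\nabla v|+|D^2v|$ at a point by a multiple of the supremum of $v$ over a backward cylinder.

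The difference $w=\hat v-v$ of two solutions satisfies
$$
w_t=a(v)\Delta w+cw,\qquad c=\int_0^1\big[a'(v+sw)\Delta\hat v+h'(v+sw)\big]\,ds.\tag{2.3}
$$

We use the maximum principle in the following form, on possibly unbounded domains $\Omega$.

**(MP)** Let $\phi$ be bounded and continuous on $\overline\Omega\times[t_1,t_2]$, with $\phi\le0$ on $\partial\Omega$. Suppose that $\phi_t\le A\Delta\phi+k\phi$ classically on $\{\phi>0\}$, where $A\ge0$ is bounded and $k\in\mathbb R$. Then $\sup\phi_+(t_2)\le e^{k(t_2-t_1)}\sup\phi_+(t_1)$.

Apply Kato's inequality to the second form of (2.1) and test with $\exp(-\sqrt{1+|x-x_0|^2})$. For two solutions bounded by $M$, this gives
$$
\int(\hat v-v)_+(x,t)\,e^{-|x-x_0|}\,dx\le Ce^{Ct}\int(\hat v_0-v_0)_+\,e^{-|x-x_0|}\,dx,\qquad C=C(M).\tag{2.4}
$$
This yields uniqueness and comparison for bounded data, and existence follows by mollifying the data. Comparison with the ODE $\zeta'=h(\zeta)$ has two consequences:

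- The existence time is bounded below in terms of $\|v_0\|_\infty$. Hence $\|v(t)\|_\infty\to\infty$ as $t\to T_{\max}$ if $T_{\max}<\infty$.
- If $\|v(t)\|_\infty<\theta$ at some time, then $v$ is global and $\|v(t)\|_{C^2}=O(e^{-t})$.

We also have continuous dependence. If $v_0^n\to v_0$ in $L^\infty$ and $0<T<T_{\max}(v_0)$, then $v^n(T)$ exists for large $n$ and tends to $v(T)$ uniformly. To see this, use (2.4) and the gradient bound up to the first time at which $\sup v^n$ reaches $1+\sup_{t\le T}\|v(t)\|_\infty$.

For $A,R>0$ and $0<\ell<\theta$, let $\mathcal X(A,R,\ell)$ be the set of data with $0\le v_0\le A$ and $v_0\le\ell$ outside $B_R$. If $u_0\in X$, then $G(u_0)$ lies in one of these sets.

**Lemma 3.** *Let $v_0\in\mathcal X(A,R,\ell)$. Let $y$ be the solution with datum $\min(v_0,\ell)$, and put $z=v-y$. Then $z\ge0$,*
$$
0\le y\le\min(\ell,Ce^{-t}),\qquad\text{and}\qquad|y_t|\le C_\tau e^{-t}\quad\text{for }t\ge\tau>0.
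$$
*On each $[\tau,T]\subset(0,T_{\max})$, the functions $z,\nabla z,D^2z,z_t$ are bounded by $Ce^{-c|x|}$. Here $C,c>0$ depend only on $A,R,\ell,\tau,T$ and an upper bound for $v$ on $(0,T]$.*

*Proof.* The first assertions follow from comparison and Schauder estimates. Since $z(0)$ is supported in $\overline B_R$, (2.4) gives $\int_{B_1(x_0)}z(t)\le Ce^{-|x_0|}$. Interpolate this with the Schauder bounds, and use (2.3) for $z_t$. ∎

### 2.3. The ground state

Let $1<p<p_\kappa$ and $Q=G(w_*)$. We use the following known fact.

**(GS)** The positive solutions of $\Delta V+g(V)=0$ that tend to zero at infinity are exactly the translates of $Q$. They decay exponentially together with their first two derivatives. In $L^2$,
$$\ker(\Delta+g'(Q))=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}.$$

For $\kappa>0$ and $N\ge2$, see [GR, Theorems 1.1 and 1.2, and §3]. For $\kappa=0$ this is classical; see [GNN, K]. For $N=1$ it follows from the first integral $\frac12Q'^2+\mathcal G(Q)=0$ and constancy of the Wronskian. Nonexistence for $p\ge p_\kappa$ follows from the Pohozaev identity [GR, Proposition 1.1].

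## 3. Reflection and localization

In this section $p>1$ is arbitrary, and $v$ is a bounded global solution with datum in some $\mathcal X(A,R,\ell)$. Of the functions $a$ and $h$ we use only their regularity and (2.2).

Let $M_2=\sup_{t\ge1}\|\Delta v(t)\|_\infty$. Fix $\delta\in(0,\theta)$ such that
$$
|a'(s)|M_2+h'(s)\le-\tfrac12\qquad(0\le s\le\delta).\tag{3.1}
$$
By Lemma 3 we may shift the time origin so that the Schauder bounds hold uniformly for $t\ge0$ and $y\le\delta/2$. Then
$$
\{(x,t):0\le t\le T,\ v(x,t)\ge\delta\}\ \text{ is compact for every }T<\infty.\tag{3.2}
$$

For a half-space $\Sigma$, put $m(x)=\min\{1,\operatorname{dist}(x,\partial\Sigma)\}$. If $w$ is $C^1$ and vanishes on $\partial\Sigma$, we extend $w/m$ continuously to $\partial\Sigma$ by the inner normal derivative of $w$.

**Lemma 4.** *Let $\Sigma$ be a half-space with $0\in\overline\Sigma$, and let $T>1$. Let $w$ be a bounded classical solution of $w_t=A\Delta w+cw$ on $\overline\Sigma\times[-T-1,0]$ that vanishes on $\partial\Sigma$. Assume that $A\ge1$ and that $A,c$ have $C^{\alpha,\alpha/2}$ norms at most $\Theta$. If $w\ge-1$ and $(w/m)(0,0)\le1$, then*
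$$
w\le C(N,\alpha,\Theta,T)\quad\text{on }\{x\in\Sigma:|x|\le T,\ m(x)\ge1/T\}\times[-T,-1].
$$

*Proof.* Let $\Gamma$ be the bounded solution of the same equation with zero lateral data and initial value $1$. Then $w+\Gamma\ge0$, and the boundary gradient estimate gives $(\Gamma/m)(0,0)\le C$. By the interior Harnack inequality and Hopf's barrier, the supremum of $w+\Gamma$ on the stated set is at most $C\,((w+\Gamma)/m)(0,0)$. ∎

**Proposition 5 (reflection with an exponentially small error).** *There is $\Lambda>0$ with the following property. Let $\Sigma=\{x\cdot e>\mu\}$ with $|e|=1$ and $\mu\ge\Lambda$, and let $x^\Sigma$ be the reflection of $x$ in $\partial\Sigma$. Then*
$$
v(x^\Sigma,t)-v(x,t)\ge-\delta e^{-t/2}\qquad(x\in\Sigma,\ t\ge0).\tag{3.3}
$$

*Proof.* Write $w(x,t)=v(x^\Sigma,t)-v(x,t)$. We consider only $\mu$ so large that $v(\cdot,0)<\delta$ on $\overline\Sigma$. We shall prove that, for all large $\mu$ and all $e$,
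$$
w/m>e^{-t/4}\quad\text{at every point of }\overline\Sigma\times[0,\infty)\text{ where }v\ge\delta.\tag{3.4}
$$

*Step 1: if (3.4) holds for $t<T$, then (3.3) holds for $t\le T$.* Consider a point with $t<T$ and $w<0$. By (3.4), $v(x^\Sigma,t)<v(x,t)<\delta$ there. By (3.1), the coefficient $c$ in (2.3) is then at most $-1/2$. Also $w(\cdot,0)\ge-\delta$ in $\Sigma$. Apply (MP) to $-w$.

*Step 2: a limit at the first failure of (3.4).* Suppose that (3.4) fails for half-spaces $\Sigma_n$ with $\mu_n\to\infty$. By (3.2), there is a first failure time $t_n$, with a failure point $x_n\in\overline\Sigma_n$, and $t_n\to\infty$.

Translate $(x_n,t_n)$ to $(0,0)$, and rotate so that $\Sigma_n$ becomes $\Omega_n=\{x_1>-d_n\}$ with $d_n\ge0$. Denote the transformed functions by $v_n,w_n,m_n$. Along a subsequence, $d_n\to d\in[0,\infty]$ and $v_n\to U$ in $C^{2,1}_{\rm loc}$. Here $U$ is a bounded solution on $\mathbb R^N\times\mathbb R$ with $U(0,0)\ge\delta$. Let $\Omega=\{x_1>-d\}$ and $m=\lim m_n$. If $d=\infty$, this means $\Omega=\mathbb R^N$ and $m\equiv1$.

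Put $W_n=e^{t_n/4}w_n$. By the choice of $(x_n,t_n)$ we have $(W_n/m_n)(0,0)\le1$. On $\Omega_n\times[-t_n,0)$, Step 1 and the minimality of $t_n$ give
$$
W_n\ge-\delta e^{-t_n/4}e^{-t/2},\qquad\qquad W_n\ge e^{-t/4}m_n\ \text{ where }v_n\ge\delta.
$$
By Lemma 4, the $W_n$ are locally uniformly bounded in $\mathcal O=\Omega\times(-\infty,-1)$. In particular $w_n\to0$ in $\mathcal O$, and the convergence holds in $C^{2,1}_{\rm loc}$ by the Schauder bounds. If $d<\infty$, it follows that $U(\cdot,t)$ is symmetric about $\partial\Omega$ for $t<-1$.

By (2.3) and interior estimates, a subsequence of $W_n$ converges in $\mathcal O$ to a function $W$ such that
$$
\mathcal LW=0,\qquad W\ge0,\qquad W\ge e^{-t/4}m\ \text{ where }U>\delta,\tag{3.5}
$$
where
$$
\mathcal L=\partial_t-a(U)\Delta-c_U,\qquad c_U=a'(U)\Delta U+h'(U).
$$
Note that $\mathcal L\,\partial_jU=0$ for each $j$, and that $c_U\le-1/2$ where $U\le\delta$.

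*Step 3: a Liouville property.* Let $Z$ be continuous on $\overline\Omega\times(-\infty,-1)$ and satisfy
$$
0\le Z\le Ce^{-t/8}m,\qquad\mathcal LZ\le0\ \text{ classically on }\{Z>0\}.
$$
We claim that $Z\equiv0$.

Fix $\varepsilon>0$ and put $\phi=(Z-\varepsilon W)_+$. Since $0\le\phi\le Z$, this function extends continuously by zero to $\partial\Omega$. By (3.5), there is $s<-1$ such that $\phi=0$ wherever $U>\delta$ and $t\le s$. Thus $c_U\le-1/2$ on $\{\phi>0,\ t\le s\}$. For $t'<s$, (MP) gives
$$
\sup\phi(s)\le e^{-(s-t')/2}\,Ce^{-t'/8}.
$$
Letting $t'\to-\infty$, we get $\phi(s)=0$. The same holds at every earlier time, and (MP) then gives $\phi=0$ for all $t<-1$. So $Z\le\varepsilon W$ for every $\varepsilon>0$, which proves the claim.

*Step 4: the contradiction.* Step 3 applies to $Z=|\partial_1U|$. Indeed, $\partial_1U$ is bounded and Lipschitz in $x$, and it vanishes on $\partial\Omega$ when $d<\infty$. Hence $\partial_1U=0$ in $\mathcal O$, and by symmetry in all of $\mathbb R^N\times(-\infty,-1)$.

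Next, let $\Phi$ be any bounded solution of $\mathcal L\Phi=0$ for $t<-1$ that does not depend on $x_1$. Choose $k>0$ with $k^2\sup a(U)\le1/8$, and set
$$
Z=e^{-t/8}\,|\Phi|\,\sin\big(k(x_1-1)\big)\quad\text{for }1\le x_1\le1+\pi/k,\qquad Z=0\ \text{ elsewhere}.
$$
On $\{Z>0\}$ we have $m=1$ and $\mathcal LZ=(k^2a(U)-\frac18)Z\le0$. Step 3 gives $\Phi\equiv0$.

Taking $\Phi=\partial_jU$, we find that for $t<-1$ the function $U=U(t)$ solves $U'=h(U)$. It is positive, since otherwise uniqueness would give $U(0,0)=0$. By (2.2), $U(t)\to\theta$ as $t\to-\infty$. Since $h'(\theta)>0$, the function
$$
\Phi(t)=\exp\int_{-1}^th'(U(s))\,ds
$$
is bounded for $t<-1$. It is positive and solves $\mathcal L\Phi=0$, contradicting the previous paragraph.

This proves (3.4), and Step 1 gives (3.3). ∎

Suppose that $|x'|\le|x|-2\Lambda$. The hyperplane bisecting the segment $[x',x]$ has distance
$$\frac{|x|^2-|x'|^2}{2|x-x'|}\ge\Lambda$$
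from the origin, and $x$ lies on its far side. Therefore
$$
v(x',t)\ge v(x,t)-\delta e^{-t/2}\qquad\text{whenever }|x'|\le|x|-2\Lambda.\tag{3.6}
$$

**Proof of Theorem 2.** We first show that there is $R_1>0$ such that $v<\delta$ for $|x|\ge R_1$ and $t\ge0$.

Suppose not. Let $t_n$ be the first time at which $v(x_n,t_n)\ge\delta$ for some $|x_n|\ge n$. By (3.2), $t_n$ exists and $t_n\to\infty$. Rotate so that $x_n$ points in the direction $e_1$, and translate $(x_n,t_n)$ to $(0,0)$. A subsequence converges to a bounded entire solution $U$ with
$$
U(0,0)\ge\delta,\qquad U\le\delta\ \text{ on }\{x_1\ge0,\ t\le0\}.
$$

We claim that $U\le\theta$. Suppose that $U(\bar x,\bar t)=\ell'>\theta$. By (3.6), a subsequence of $v(\cdot,t_n+\bar t+\cdot)$, in the original spatial coordinates, converges to a bounded entire solution that is at least $\ell'$ everywhere at time $0$. This is impossible, because the solution of $\zeta'=h(\zeta)$, $\zeta(0)=\ell'$, is unbounded.

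Consequently $h(U)\le0$, so $U_t\le a(U)\Delta U$. Fix $K>0$ and $t'<0$. On the slab $-K\le x_1\le0$ and for $t'\le t\le0$, (MP) gives
$$
U-\delta+\frac{\theta x_1}K\le2\theta\,e^{-(t-t')/K^2}\cos\frac{x_1}K .
$$
Indeed, the right side is a supersolution because $a\ge1$, and the inequality holds on the parabolic boundary because $2\cos1>1$. Let $t'\to-\infty$ and then $K\to\infty$. We obtain $U\le\delta$ everywhere for $t\le0$. Comparison with the ODE now gives $U(0,0)<\delta$, a contradiction. So $R_1$ exists.

For $|x|\ge R_1$, (3.1) gives $v_t\le a(v)\Delta v-v/2$. Choose $\nu\in(0,\frac12]$ with $\nu^2\sup a(v)\le\frac12$. By (MP),
$$v\le\delta e^{-t/2}+\delta e^{-\nu(|x|-R_1)}\qquad(|x|\ge R_1).$$
Since $u\le v$ and $v$ is bounded, Theorem 2 follows. ∎

By the local Schauder estimates, we also have
$$
v+|\nabla v|+|D^2v|+|v_t|\le C\big(e^{-\nu t}+e^{-\nu|x|}\big)\qquad(t\ge1).\tag{3.7}
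$$

## 4. Convergence of bounded solutions

**Proposition 6.** *Let $1<p<p_\kappa$, and let $v$ be a bounded global solution with datum in some $\mathcal X(A,R,\ell)$. Then either $\|v(t)\|_{C^2}=O(e^{-t})$, or $v(t)$ converges exponentially in $C^2(\mathbb R^N)$ to a translate of $Q$.*

*Proof.* The energy of $v$ may be infinite, so we cut off its tail. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $t\ge1$ put
$$
\tilde v=\chi(|x|-t)\,v,\qquad\mathcal R=\Delta\tilde v+g(\tilde v).
$$
By (3.7), $\|v(t)-\tilde v(t)\|_{C^2}\le Ce^{-\nu t}$, and $\tilde v,\nabla\tilde v,D^2\tilde v$ are bounded by $Ce^{-\nu|x|}$. Together with the Schauder bounds, this makes $\{\tilde v(t)\}_{t\ge1}$ precompact in $H^2\cap L^\infty$. Moreover,
$$
\tilde v_t=a(\tilde v)\mathcal R+r,\qquad\|r(t)\|_2^2\le Ce^{-\nu t},
$$
because $r$ is supported in $\{t\le|x|\le t+1\}$ and is $O(e^{-\nu t})$ there.

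Let $I(f)=\int\big(\frac12|\nabla f|^2-\mathcal G(f)\big)$. Then
$$\frac d{dt}I(\tilde v)=-\int\mathcal R\,\tilde v_t\le-\tfrac12\|\mathcal R\|_2^2+\tfrac12\|r\|_2^2 .$$
For large $C_1$, the function $\mathcal E(t)=I(\tilde v(t))+C_1e^{-\nu t}$ therefore satisfies
$$
-\mathcal E'\ge\tfrac12\big(\|\mathcal R\|_2^2+e^{-\nu t}\big)\ge c\,\|\tilde v_t\|_2^2.\tag{4.1}
$$
Since $\mathcal E$ is bounded and $t\mapsto\|\mathcal R(t)\|_2$ is uniformly continuous, $\|\mathcal R(t)\|_2\to0$. By the strong maximum principle and (GS), each limit point of $\tilde v(t)$ as $t\to\infty$ is $0$ or a translate of $Q$. If $0$ is a limit point, then $\|v(t)\|_\infty<\theta$ at some time, and the first alternative holds.

Otherwise $\mathcal E(t)$ decreases to $I(Q)$. For large $t$, let $Q_t$ be a translate of $Q$ closest to $\tilde v(t)$ in $L^2$, and put $\psi=\tilde v(t)-Q_t$. Then $\psi\perp\partial_jQ_t$ for all $j$. Also $\psi\to0$ in $L^2$, and hence uniformly, by the gradient bound.

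The operator $\Delta+g'(Q):H^2\to L^2$ is Fredholm, because $g'(Q)\to-1$ at infinity. So (GS) gives
$$
\|\psi\|_{H^2}\le C\|\Delta\psi+g'(Q_t)\psi\|_2\le C\|\mathcal R\|_2+o(1)\|\psi\|_2 .
$$
Since $Q_t$ is a critical point of $I$, for large $t$ we obtain
$$|I(\tilde v)-I(Q)|\le C\|\psi\|_{H^1}^2\le C\|\mathcal R\|_2^2 .$$
With (4.1), this gives $0\le\mathcal E-I(Q)\le-C\mathcal E'$. Thus $\mathcal E-I(Q)$ decays exponentially.

By (4.1) again,
$$\int_t^{t+1}\|\tilde v_t\|_2\le C\big(\mathcal E(t)-I(Q)\big)^{1/2}.$$
So $\tilde v(t)$ converges exponentially in $L^2$, necessarily to a translate of $Q$. Interpolation with the uniform $C^3$ bound gives exponential convergence in $C^2$. ∎

## 5. Global solutions are bounded

**Proposition 7.** *Let $1<p<p_\kappa$. Every global solution with datum in $\mathcal X(A,R,\ell)$ satisfies $v\le C(N,p,\kappa,A,R,\ell)$.*

By comparison with the ODE, fix $t_0=t_0(A)>0$ such that $v\le A+1$ for $t\le2t_0$.

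For $\kappa=0$ and $1<p<p_0$, Quittner [Q, Theorem 4] proved that every nonnegative classical solution on $\mathbb R^N\times(0,\infty)$ satisfies $u\le C(N,p)(1+t^{-1/(p-1)})$. This proves the proposition when $\kappa=0$.

For the rest of the section let $\kappa>0$, and put $q=(p-1)/2>0$. Since $G(u)\sim\sqrt{\kappa/2}\,u^2$ as $u\to\infty$, we have
$$
a(s)\asymp1+s,\qquad|b'|\le Cb,\qquad\beta(s)\asymp\log(1+s),\qquad\lim_{s\to\infty}s^{-q}g(s)=g_\infty\in(0,\infty).\tag{5.1}
$$
Here $\asymp$ denotes two-sided bounds with positive constants. The condition $p<p_\kappa$ is equivalent to $(N-2)q<N+2$.

### 5.1. A local mass bound

The next two lemmas hold for all $p>1$ and all bounded data.

**Lemma 8.** *There are $K_0,R_0>0$ such that no global solution satisfies $v(\cdot,t_1)\ge K_0$ on $\overline B_{R_0}$ at a time $t_1>0$.*

*Proof.* Let $\gamma=\min(q,\frac12)$, so that $g(s)\ge c_0s^\gamma-C_0$ for $s\ge0$. Fix $k\in(1,2)$ with $\gamma+1/k>1$. For an increasing function $M(t)\ge M_0$, put
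$$
\sigma=1-\varepsilon M^{\gamma-1}|x|^2,\qquad\underline v=M\sigma_+^k .
$$
Where $\sigma>0$, direct computation gives
$$
\Delta\underline v=\varepsilon kM^\gamma\sigma^{k-2}\big[4(k-1)(1-\sigma)-2N\sigma\big],\qquad\underline v_t\le2M'\sigma^{k-1}.
$$
Fix $\varepsilon>0$ so small that
$$\varepsilon k\big[4(k-1)(1-\sigma)-2N\sigma\big]+c_0\sigma^{k\gamma+2-k}$$
has a positive minimum $2c_1$ on $0\le\sigma\le1$. Since $\sigma^{k-2}\ge1$, for large $M_0$ we get
$$
\Delta\underline v+g(\underline v)\ge2c_1M^\gamma\sigma^{k-2}-C_0\ge c_1M^\gamma\sigma^{k-2}.
$$
By (5.1), $a(\underline v)\ge c\,\underline v^{1/k}=cM^{1/k}\sigma$. Hence
$$
a(\underline v)\big(\Delta\underline v+g(\underline v)\big)\ge c_2M^{\gamma+1/k}\sigma^{k-1}.
$$
Let $M$ solve $M'=\frac14c_2M^{\gamma+1/k}$ with $M(t_1)=M_0$. Then $M$ blows up in finite time, and $\underline v$ is a strict subsolution where it is positive.

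Take $K_0=2M_0$, and let $R_0$ be the radius of the support of $\underline v(t_1)$. A solution as in the statement is positive everywhere, by the strong maximum principle, and lies strictly above $\underline v$ at time $t_1$. A first contact point would lie in $\{\sigma>0\}$, which strictness excludes. So $v\ge\underline v$, and $v$ is not global. ∎

**Lemma 9.** *Every global solution satisfies $\int_{B_1(x_0)}\beta(v(x,t))\,dx\le C(N,p,\kappa)$ for all $x_0\in\mathbb R^N$ and $t\ge0$.*

*Proof.* It suffices to consider $x_0=0$ and a time $t_1>0$. Choose $C_1>0$ with $h(s)\ge-C_1s$ for $s\ge0$. Choose $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $f\ge0$ be the bounded global solution of
$$
f_t=a(f)\Delta f-C_1f,\qquad f(0)=\chi\,v(t_1).
$$
By comparison, $f(t)\le v(t_1+t)$.

Since $f(0)$ is supported in $B_2$, (MP) gives $f(x^\Sigma,t)\ge f(x,t)$ in every half-space $\Sigma$ disjoint from $B_2$. As in (3.6), it follows that $f(x',t)\ge f(x,t)$ whenever $|x'|\le|x|-4$. Lemma 8 then implies
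$$
f(x,t)<K_0\qquad\text{for }|x|\ge\rho:=R_0+4,\ t\ge0.\tag{5.2}
$$

In $B_\rho$ consider $\bar f=K_0+L(\rho^2+1-|x|^2)/t$. Since $a(s)\ge cs$,
$$
\bar f_t-a(\bar f)\Delta\bar f\ge(2NcL-1)\,\frac{L(\rho^2+1-|x|^2)}{t^2}>0
$$
for a fixed large $L$. Also $\bar f\to\infty$ uniformly as $t\to0$. So $f\le\bar f$ in $B_\rho$, and $f(\cdot,1)\le C$ with $C$ independent of $v$.

Finally, take $0\le\eta\in C_c^\infty$ with $\eta=1$ on $B_\rho$. By (5.2) and the boundedness of $s/a(s)$,
$$
\frac d{dt}\int\beta(f)\eta=\int f\Delta\eta-C_1\int\frac f{a(f)}\,\eta\ge-C .
$$
Thus $\int_{B_1}\beta(v(t_1))\le\int\beta(f(1))\eta+C\le C$. ∎

### 5.2. A dissipation bound for $p>3$

**Lemma 10.** *Let $p>3$. Let $v$ be a global solution with datum in $\mathcal X(A,R,\ell)$, and write $v=y+z$ as in Lemma 3. Then*
$$
\int_{t_0}^\infty\!\int b(v)\,z_t^2\,dx\,dt\le C(N,p,\kappa,A,R,\ell).
$$

*Proof.* Put $\omega(t)=e^{-t}$, so that $y+|y_t|\le C\omega$ for $t\ge t_0$. For $z\ge0$ and $0\le y\le\theta$ define
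$$
F(z,y)=\int_0^z\big(g(y+s)-g(y)\big)\,ds,\qquad B(z,y)=\int_0^zs\,b(y+s)\,ds .
$$
Subtracting the equations for $v$ and $y$ gives
$$
b(v)z_t=\Delta z+F_z(z,y)+r,\qquad r=-\big(b(v)-b(y)\big)y_t.\tag{5.3}
$$

*Step 1: pointwise inequalities.* We have $|r|\le C\omega\min(z,1)$. Using (5.1) and the fact that $b$ is decreasing, we get
$$
B\asymp\min(z,z^2),\quad b(v)z^2\le2B,\quad|B_y|\le CB,\quad|rz|\le C\omega B,\quad a(v)r^2\le C\omega^2B.\tag{5.4}
$$
Since $p>3$, we have $q>1$, $g\in C^2[0,\infty)$ and $|g''(s)|\le C(1+s)^{q-2}$. Hence
$$
|F_y|+|zF_{zy}|\le Cz^2(1+z)^{q-2}.\tag{5.5}
$$

Fix $\mu$ with $2<\mu<(p+1)/2$. Since $\frac12uG'(u)\le G(u)\le uG'(u)$, for $s=G(u)$ we have
$$
sg(s)-\mu\mathcal G(s)\ge\Big(\frac12-\frac\mu{p+1}\Big)u^{p+1}+\Big(\frac\mu2-1\Big)u^2\ge2c\,(s^2+s^{q+1}).
$$
The left side is $zF_z-\mu F$ evaluated at $(z,y)=(s,0)$. By (5.5), replacing $0$ by $y$ changes $zF_z-\mu F$ by at most $C\omega z^2(1+z)^{q-2}$. This error is at most $cz^{q+1}$ for large $z$, and at most $C\omega B$ for bounded $z$. Therefore
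$$
zF_z-\mu F\ge c\,(z^2+z^{q+1})-C\omega B.\tag{5.6}
$$

*Step 2: differential inequalities.* Define
$$
E=\int\Big(\tfrac12|\nabla z|^2-F\Big),\qquad Y=\int B,\qquad P=\int b(v)z_t^2,\qquad D=\int(z^2+z^{q+1}).
$$
Lemma 3 shows that these are finite and justifies differentiation and integration by parts. We have
$$
E'=-P+\int rz_t-\int F_yy_t,\qquad Y'=\int b(v)zz_t+\int B_yy_t .
$$
Also, by (5.3) and $\mu\ge2$,
$$
\int b(v)zz_t=\int\big(-|\nabla z|^2+zF_z+rz\big)\ge-\mu E+\int(zF_z-\mu F+rz).
$$
With (5.4)–(5.6) and the Cauchy–Schwarz inequality, we obtain for $t\ge t_0$
$$
E'\le-P+C\omega\sqrt{PY}+C\omega D,\tag{5.7}
$$
$$
Y'\ge-\mu E+cD-C\omega Y,\tag{5.8}
$$
$$
|Y'|\le\sqrt{2PY}+C\omega Y.\tag{5.9}
$$

*Step 3: $E\ge-K\omega Y$ on $[t_0,\infty)$ for a large constant $K$.* In this step the constants $C$ do not depend on $K$. Put $J=-E$, and suppose that $J>K\omega Y$ at some time $t_1\ge t_0$. Then $z(t_1)\not\equiv0$, so $Y(t_1)>0$. Consider the maximal interval starting at $t_1$ on which $J>K\omega Y$.

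On this interval, for large $K$, (5.8) gives
$$
Y'\ge(\mu-C/K)J+cD\ge2J+cD.
$$
In particular $Y$ increases and $\omega Y\le Y'/K$. By (5.9), $\sqrt{2PY}\ge(1-C/K)Y'$. It follows that
$$\omega\le\frac CK\sqrt{P/Y}\qquad\text{and}\qquad D\le C\sqrt{PY}.$$
So the last two terms of (5.7) are at most $CP/K$, and
$$
J'\ge\Big(1-\frac CK\Big)P\ge\Big(1-\frac CK\Big)\frac{Y'^2}{2Y}\ge\Big(1-\frac CK\Big)\frac\mu2\,\frac{JY'}Y .
$$
As $\mu>2$, we can fix $K$ and $\varepsilon>0$ such that $J'\ge(1+\varepsilon)JY'/Y$.

Thus $JY^{-1-\varepsilon}$ is nondecreasing, and hence so is $J/(\omega Y)$. The maximal interval is therefore $[t_1,\infty)$. On it, $Y'\ge2J\ge c'Y^{1+\varepsilon}$ with $c'>0$. This forces $Y$ to blow up in finite time, contradicting Lemma 3.

*Step 4: conclusion.* Let $H=E+(K+1)\omega Y$. By Step 3, $H\ge\omega Y\ge0$, and clearly $H\ge E$. By (5.8) and (5.9),
$$D+|Y'|\le C\big(\sqrt{PY}+H\big).$$
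Since $\omega'\le0$, (5.7) gives
$$
H'\le-P+C\omega\sqrt{PY}+C\omega H\le-\tfrac12P+C\omega^2Y+C\omega H\le-\tfrac12P+C\omega H .
$$
The function $\omega$ is integrable, so Gronwall's inequality gives $\int_{t_0}^\infty P\le CH(t_0)$. Finally, $H(t_0)\le C$ by Lemma 3 and the choice of $t_0$. ∎

### 5.3. Proof of Proposition 7 for $\kappa>0$

Suppose that the bound fails. Then there are global solutions $v_n$ with data in $\mathcal X(A,R,\ell)$, points $(x_n,t_n)$ with $t_n\ge2t_0$, and numbers $M_n\to\infty$ such that
$$
v_n\le M_n\ \text{ for }t\le t_n,\qquad v_n(x_n,t_n)\ge\tfrac34M_n .
$$
Put $\rho_n=M_n^{(1-q)/2}$, $\tau_n=M_n^{-q}$ and $S_n=(\log M_n)^2$. For large $n$ we have $\tau_nS_n\le t_0$. Define
$$
V_n(\xi,s)=M_n^{-1}\,v_n(x_n+\rho_n\xi,\ t_n+\tau_ns),\qquad-S_n\le s\le0 .
$$
Then $0\le V_n\le1$ and
$$
\partial_sV_n=A_n\big(\Delta V_n+g_n(V_n)\big),\qquad A_n=\frac{a(M_nV_n)}{M_n},\qquad g_n(V)=M_n^{-q}g(M_nV).\tag{5.10}
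$$
By (5.1), $g_n(V)\to g_\infty V^q$ uniformly on $[0,1]$, and $A_n\asymp1$ where $V_n\ge\frac12$.

*A lower bound in measure.* On $\mathcal Q=B_1\times(-1,0]$, let $\psi_n=V_n-\frac12-|\xi|^2+s$. This function is negative on the parabolic boundary, and $\psi_n(0,0)\ge\frac14$. On $\{\psi_n>0\}$ we have $V_n>\frac12$. There the operator $\partial_s-A_n\Delta$ is uniformly parabolic, and $(\partial_s-A_n\Delta)\psi_n\le C$.

The parabolic Aleksandrov–Bakelman–Pucci estimate [T; Li, Chapter VII] involves only a contact set contained in $\{\psi_n>0\}$. It gives $\frac14\le C|\{\psi_n>0\}|^{1/(N+1)}$. Hence
$$
\big|\{V_n>\tfrac12\}\cap\mathcal Q\big|\ge c>0.\tag{5.11}
$$

*The case $1<p\le3$.* Here $q\le1$, so $\rho_n\ge1$. By (5.11), at some time $v_n>M_n/2$ on a subset of $B_{\rho_n}(x_n)$ of measure at least $c\rho_n^N$. Cover this ball by $C\rho_n^N$ unit balls and apply Lemma 9. We obtain $\beta(M_n/2)\le C$, which contradicts (5.1).

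*The case $3<p<p_\kappa$.* Write $v_n=y_n+z_n$ as in Lemma 3, and let $Z_n$ be the same rescaling of $z_n$. Then $|V_n-Z_n|\le\theta/M_n$. Since $b(v_n)\ge c/M_n$ for $t\le t_n$, Lemma 10 gives
$$
\int_{-S_n}^0\!\int|\partial_sZ_n|^2\,d\xi\,ds\le CM_n^{-1}\tau_n\rho_n^{-N}=CM_n^{-\gamma},\qquad\gamma=q+1-\frac{N(q-1)}2 .
$$
We have $\gamma>0$ because $p<p_\kappa$. Let
$$\overline V_n=\frac1{S_n}\int_{-S_n}^0V_n(\cdot,s)\,ds .$$
For each fixed $L>0$,
$$
\sup_{-S_n\le s\le0}\|V_n(s)-\overline V_n\|_{L^2(B_L)}\le C\big(S_nM_n^{-\gamma}\big)^{1/2}+C_LM_n^{-1}\longrightarrow0.\tag{5.12}
$$

Equation (5.10) can be written as $\partial_s\beta(M_nV_n)=\Delta V_n+g_n(V_n)$. Average it in $s$. Since $0\le\beta(M_nV_n)\le C\log M_n$, we get
$$
\Big\|\Delta\overline V_n+\frac1{S_n}\int_{-S_n}^0g_n(V_n)\,ds\Big\|_\infty\le\frac{C\log M_n}{S_n}\longrightarrow0.\tag{5.13}
$$
In particular $\Delta\overline V_n$ is uniformly bounded, so a subsequence of $\overline V_n$ converges locally uniformly to some $V$ with $0\le V\le1$. By (5.12) and (5.13),
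$$
\Delta V+g_\infty V^q=0\quad\text{in all of }\mathbb R^N,
$$
first in distributions and then classically.

If $N\ge3$, then $1<q<\frac{N+2}{N-2}$, and the Gidas–Spruck theorem [GSp] says that the only nonnegative solution is $V=0$. If $N\le2$, the same conclusion holds because bounded superharmonic functions are constant. By (5.12), $V_n\to0$ in $L^2(\mathcal Q)$. This contradicts (5.11). ∎

## 6. Proof of Theorem 1

**(a)** A solution that is not global blows up in $L^\infty$, by §2.2. A global solution is bounded by Proposition 7, so Proposition 6 applies. The estimates pass to $u=G^{-1}(v)$ because $G^{-1}$ is smooth.

**(b)** A datum lies in $\mathcal V$ exactly when $\|v(t)\|_\infty<\theta$ for some $t>0$. So $\mathcal V$ is open, by continuous dependence.

Next, suppose that data $u_0^n\notin\mathcal B$ converge to $u_0$ in $X$. For large $n$, the functions $G(u_0^n)$ lie in a common set $\mathcal X(A,R,\ell)$. By Proposition 7, their solutions have a common bound. By continuous dependence, the solution with datum $u_0$ obeys the same bound, so it is global. Thus $\mathcal B$ is open.

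We now show that two distinct elements of $\mathcal T$ cannot be ordered. Suppose that they are, and let $v\le\hat v$ be the corresponding solutions. Their limits are ordered translates of $Q$ with the same integral, so the limits coincide. We may assume that both equal $Q$.

The difference $w=\hat v-v$ tends to zero uniformly. It is positive for $t>0$, by the strong maximum principle. The coefficient $c$ in (2.3) converges uniformly to
$$
a'(Q)\Delta Q+h'(Q)=a(Q)g'(Q).
$$
The zero mode $\partial_1Q$ changes sign, so $0$ is not the bottom of the spectrum of $-\Delta-g'(Q)$. On a large ball $B_L$, the positive first Dirichlet eigenfunction $\phi$ therefore satisfies $\Delta\phi+g'(Q)\phi=\gamma\phi$ with $\gamma>0$. For all $t\ge t_1$, with $t_1$ large,
$$
a(v)\Delta\phi+c\phi=\big(\gamma a(Q)+o(1)\big)\phi\ge0\quad\text{in }B_L .
$$
Choose $\varepsilon>0$ with $w(t_1)\ge\varepsilon\phi$ in $B_L$. By (MP), $w(t)\ge\varepsilon\phi$ for all $t\ge t_1$. This contradicts $w\to0$.

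Now let $u_0\in\mathcal T$, and let $\tilde u_0\in X\setminus\{u_0\}$ be comparable with $u_0$. We have just shown that $\tilde u_0\notin\mathcal T$. If $\tilde u_0\le u_0$, its solution is global by comparison, so $\tilde u_0\in\mathcal V$. If $\tilde u_0\ge u_0$, its solution cannot tend to zero, so $\tilde u_0\in\mathcal B$.

**(c)** We have $\lambda\varphi\in X$ for all $\lambda\ge0$, and $\lambda\varphi\in\mathcal V$ when $\lambda\|\varphi\|_\infty<1$.

We claim that $\lambda\varphi\in\mathcal B$ for large $\lambda$. Choose a unit ball $B_1(x_0)$ on which $\varphi$ is not almost everywhere zero. If $\kappa>0$, then $\int_{B_1(x_0)}\beta(G(\lambda\varphi))\to\infty$ as $\lambda\to\infty$, and Lemma 9 gives the claim.

If $\kappa=0$, we use Kaplan's argument. Let $\phi_1$ be the positive first Dirichlet eigenfunction of the Laplacian on that ball, with $\int\phi_1=1$. Then $j(t)=\int u\phi_1$ satisfies $j'\ge j^p-Cj$. So $j$ blows up in finite time if $j(0)$ is large.

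The sets $\{\lambda>0:\lambda\varphi\in\mathcal V\}$ and $\{\lambda>0:\lambda\varphi\in\mathcal B\}$ are therefore nonempty, open and disjoint. Since $(0,\infty)$ is connected, $\lambda_0\varphi\in\mathcal T$ for some $\lambda_0>0$. Part (b) gives the assertions for $\lambda<\lambda_0$ and $\lambda>\lambda_0$. ∎
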